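\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GG}{\mathcal{G}}

\title{Stationary measures, Minimal entropy and the Furstenberg boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sayag and Shalom asked how small the Furstenberg entropy of an arbitrary measure on a \(G\)-space can be, and found that stationary measures need not be the minimizers. We show that they are the minimizers asymptotically: on every compact \(G\)-space the minimal \(\mu^{*n}\)-entropy, divided by \(n\), tends to the least entropy of a \(\mu\)-stationary measure. For the action of any countable group on itself the problem is equivalent to the one on its Furstenberg boundary, and the limit is the derivative at \(p=1\) of the \(\ell^p\)-spectral radius of \(\mu\). Hence this derivative recovers the Avez entropy on all Zariski dense discrete subgroups of semisimple Lie groups. For symmetric Furstenberg measures on lattices no limit is needed: the \(K\)-invariant measure is the unique minimizer on every flag space. Finally, we disprove the conjectured converse of the fixed point theorem for the Radon-Nikodym model, using the simple random walk on \(\mathbb{Z}\wr F_2\).
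\end{abstract}

\section{Introduction}
This paper has two aims. The first is to identify the role of stationary measures in the entropy minimizing problem of Sayag and Shalom \cite{SS}, for arbitrary groups and actions. The second is to answer their questions on lattices acting on flag spaces, and on fixed points in the Furstenberg-Poisson boundary.

\subsection{Stationary measures as minimizers}
Let \(G\) be a countable group and \(\lambda\) a probability measure on it. The Furstenberg entropy of a probability measure \(\nu\) on a \(G\)-space, stationary or not, is
\[h_\lambda(\nu)=\sum_{g\in G}\lambda(g)D(g\nu\|\nu),\]
where \(D\) is the Kullback-Leibler divergence. As in \cite{SS}, we write \(I_\lambda(X)\) for its infimum over a given measure class on \(X\), and \(I^{top}_\lambda(X)\) for its minimum over all probability measures on a compact \(G\)-space \(X\).

One motivation of \cite{SS} was to characterize stationary measures as minimizers of such a functional. This fails already on the boundary of a free group, and it is explained in \cite[\S8.1]{SS} why changing the divergence does not help. Our first result says that the characterization is correct once the step of the walk is replaced by many steps. For a compact \(G\)-space \(X\) put
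\[s_\mu(X):=\min\{h_\mu(\nu)\ :\ \nu\in\Prob(X),\ \mu*\nu=\nu\}.\]

\begin{thmx}[See Theorem \ref{thm:var}]\label{A}
For every generating measure \(\mu\) and every compact \(G\)-space \(X\),
\[\lim_{n\to\infty}\frac1n I^{top}_{\mu^{*n}}(X)=s_\mu(X).\]
\end{thmx}

The largest minimal entropy number is that of the action of \(G\) on itself. It was computed in \cite{SS} for amenable and for free groups, and Sayag \cite{Sa} showed that it is shared by all amenable actions. We show that for every group, exact or not, it is attained on the Furstenberg boundary \(\partial_FG\), the universal minimal strongly proximal \(G\)-space.

\begin{thmx}[See Theorem \ref{thm:Furst}]\label{B}
If \(\lambda\) has finite Shannon entropy, then \(I_\lambda(G)=I^{top}_\lambda(\partial_FG)\).
\end{thmx}

When \(\partial_FG\) is a point this is the vanishing of \(I_\lambda(G)\) for amenable groups, proved in \cite{SS} for finitely supported \(\lambda\).

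Let \(r_p(\mu)\) be the spectral radius of left convolution by \(\mu\) on \(\ell^p(G)\), and let \(q=\frac{p}{p-1}\). Anderson-Sackaney, de Laat, Samei and Wiersma \cite{ALSW} introduced the \emph{convolution entropy}
\[c(G,\mu):=\lim_{p\to1^+}-q\log r_p(\mu).\]
They proved that it is at most the Avez entropy \(h(\mu)\), with equality when \(G\) has the rapid decay property and \(\mu\) has a finite moment of positive order. We determine it for all groups.

\begin{thmx}[See Theorem \ref{thm:lp} and Corollary \ref{cor:Avez}]\label{C}
If \(\mu\) is generating and has finite Shannon entropy, then
\[c(G,\mu)=\lim_{n\to\infty}\frac1nI_{\mu^{*n}}(G)=s_\mu(\partial_FG).\]
This number equals \(h(\mu)\) whenever the Furstenberg-Poisson boundary has a uniquely stationary compact model. In particular this holds on all hyperbolic groups and all Zariski dense discrete subgroups of semisimple Lie groups.
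\end{thmx}

The last class includes \(SL_d(\mathbb Z)\), \(d\geq3\), which does not have rapid decay. The role of uniquely stationary models parallels the theorem of Nevo and Sageev \cite[Theorem 9.2]{NS} on amenable stationary spaces.

\subsection{Lattices on flag spaces}
In \cite[Problem 1.1]{SS} one is asked to compute \(I_\lambda\) for a lattice acting on a flag space with the Haar measure class, for appropriate \(\lambda\). It is also asked whether the infimum is attained, whether it equals \(I^{top}_\lambda\), and whether topological minimizers are unique.

Let \(\GG\) be a connected semisimple Lie group with trivial center and no compact factors, \(K\) a maximal compact subgroup, \(P\) a minimal parabolic subgroup and \(\Gamma\) a lattice. For \(Q\supset P\) let \(\nu_Q\) be the \(K\)-invariant probability measure on \(\GG/Q\). By a \emph{symmetric Furstenberg measure} we mean a symmetric generating measure \(\lambda\) on \(\Gamma\) with \(\lambda*\nu_P=\nu_P\) and finite first moment in the symmetric space. The Lyons-Sullivan discretization provides such measures, of full support, on every torsion free lattice \cite{LS}, \cite[\S3]{BL}.

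\begin{thmx}[See Theorem \ref{thm:lattice}]\label{D}
Let \(\lambda\) be a symmetric Furstenberg measure. On every flag space \(\GG/Q\), the measure \(\nu_Q\) is the unique minimizer of \(h_\lambda\) among all probability measures. In particular
\[I_\lambda(\GG/Q,\mathrm{Haar})=I^{top}_\lambda(\GG/Q)=h_\lambda(\nu_Q).\]
Moreover \(I_\lambda(\Gamma)=h(\lambda)\).
\end{thmx}

This is a discrete counterpart of the equality case in Ledrappier's inequality between the entropy of Brownian motion and the bottom of the spectrum \cite{Le}. Some assumption on \(\lambda\) is needed (Example \ref{ex:strict}). In higher rank, Theorems \ref{A} and \ref{D} and the Nevo-Zimmer theorem show that flag spaces are asymptotically the closest to invariant among all actions without an invariant measure (Corollary \ref{cor:gap}).

\subsection{Fixed points}
The Furstenberg-Poisson boundary has a canonical compact model, the RN model, on which the Radon-Nikodym derivatives are continuous and separate points. For a symmetric walk on an amenable group this model has a fixed point, and Sayag and Shalom conjectured that a fixed point forces amenability \cite[\S6]{SS}.

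\begin{thmx}[See Theorem \ref{thm:fixed}]\label{E}
Let \(H\) be a finitely generated non-amenable group. For the standard simple random walk on the non-amenable group \(\mathbb Z\wr H\), the RN model of the Furstenberg-Poisson boundary has a fixed point.
\end{thmx}

We also answer the question on tame groups from \cite[\S8.1]{SS} (Proposition \ref{prop:tame}). Two harder questions raised there are not settled by this paper. One is the dependence of the Liouville property on the measure. The other is the uniqueness of the minimizer for a general finitely supported \(\lambda\).

\section{Preliminaries}
Throughout, \(G\) is a countable discrete group. A probability measure on \(G\) is \emph{generating} if its support generates \(G\) as a semigroup, and \(H(\lambda)\) denotes Shannon entropy. Compact \(G\)-spaces are non-empty and Hausdorff, but need not be metrizable. The space \(\Prob(X)\) of Radon probability measures carries the weak-\(*\) topology.

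\subsection{Divergence}
We put \(D(m\|\nu)=\int\log\frac{dm}{d\nu}\,dm\) if \(m\ll\nu\), and \(D(m\|\nu)=\infty\) otherwise. If \(\lambda\) is generating, then \(h_\lambda(\nu)<\infty\) forces \(\nu\) to be quasi-invariant, so this agrees with the conventions of \cite{SS}.

We use two standard facts (see \cite[\S1.4]{DE}). The first is the Donsker-Varadhan formula on a compact space:
\begin{equation}\label{DV}
D(m\|\nu)=\sup_{\varphi\in C(X)}\Big(\int\varphi\,dm-\int e^{\varphi}\,d\nu+1\Big).
\end{equation}
A given \(\varphi\) attains the supremum iff \(m=e^\varphi\nu\). It follows that \(D\) is jointly convex and lower semi-continuous. Also, \(D\) does not increase when a Markov kernel is applied to both measures. The second fact concerns a countable convex combination \(\bar m=\sum_ip_im_i\):
\begin{equation}\label{comp}
\sum_ip_iD(m_i\|\nu)=\sum_ip_iD(m_i\|\bar m)+D(\bar m\|\nu).
\end{equation}
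Thus \(h_\lambda\) is convex and lower semi-continuous on \(\Prob(X)\), and the minima defining \(I^{top}_\lambda(X)\) and \(s_\mu(X)\) exist.

\subsection{Abel sums and comparison of actions}
For \(\eta\in\Prob(G)\) and \(0<\delta<1\) put \(\eta^\delta=(1-\delta)\sum_{k\geq0}\delta^k\lambda^{*k}*\eta\). Then
\begin{equation}\label{Abel}
\eta^\delta=(1-\delta)\eta+\delta\,\lambda*\eta^\delta .
\end{equation}
Hence \(\delta\lambda(g)\,g\eta^\delta\leq\eta^\delta\), and \(h_\lambda(\eta^\delta)\leq H(\lambda)+\log\frac1\delta\). So if \(H(\lambda)<\infty\), some fully supported measure has finite entropy. By convexity, it then makes no difference whether \(I_\lambda(G)\) is defined using all probability measures on \(G\) or only fully supported ones.

\begin{lemma}\label{lem:compare}
For every compact \(G\)-space \(X\) we have \(I^{top}_\lambda(X)\leq I^{top}_\lambda(\partial_FG)\leq I_\lambda(G)\).
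\end{lemma}
\begin{proof}
There is a continuous equivariant map \(b:\partial_FG\to\Prob(X)\) \cite[Chapter III]{Gl}. Viewing it as a Markov kernel gives \(h_\lambda(\int b\,d\nu)\leq h_\lambda(\nu)\), which is the first inequality. For the second, push measures on \(G\) forward by an orbit map.
\end{proof}

\section{A variational principle for stationary measures}
We compare \(h_\lambda\) with a functional that behaves well under convolution.

\begin{definition}
For \(\nu\in\Prob(X)\) put \(J_\lambda(\nu)=\sum_g\lambda(g)D(g\nu\|\lambda*\nu)\).
\end{definition}

This is the mutual information between \(g\) and \(gx\), where \(g\sim\lambda\) and \(x\sim\nu\) are independent. It is convex and lower semi-continuous in \(\nu\). By \eqref{comp},
\begin{equation}\label{hJ}
h_\lambda(\nu)=J_\lambda(\nu)+D(\lambda*\nu\|\nu).
\end{equation}
The next lemma is the non-stationary form of a computation of Kaimanovich and Vershik \cite{KV}.

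\begin{lemma}\label{lem:chain}
We have \(J_{\mu^{*n}}(\nu)=\sum_{k=0}^{n-1}J_\mu(\mu^{*k}*\nu)\).
\end{lemma}
\begin{proof}
Let \(m=\lambda*\lambda'*\nu\). Using invariance of \(D\) and then \eqref{comp},
\[J_{\lambda*\lambda'}(\nu)=\sum_g\lambda(g)\sum_{g'}\lambda'(g')D(g'\nu\|g^{-1}m)
=J_{\lambda'}(\nu)+\sum_g\lambda(g)D(\lambda'*\nu\|g^{-1}m).\]
The last sum is \(J_\lambda(\lambda'*\nu)\). The lemma follows by induction.
\end{proof}

\begin{theorem}\label{thm:var}
Let \(X\) be a compact \(G\)-space and \(\mu\) a generating measure. Then \(I^{top}_{\mu^{*n}}(X)\leq n\,s_\mu(X)\) for all \(n\), and \(\frac1nI^{top}_{\mu^{*n}}(X)\to s_\mu(X)\). If \(\nu_n\) minimizes \(h_{\mu^{*n}}\), then every cluster point of
\[\bar\nu_n=\frac1n\sum_{k=0}^{n-1}\mu^{*k}*\nu_n\]
is a stationary measure of least entropy.
\end{theorem}
\begin{proof}
If \(\nu\) is stationary, then \eqref{hJ} and Lemma \ref{lem:chain} give \(h_{\mu^{*n}}(\nu)=nh_\mu(\nu)\). This proves the first claim. The same two facts and the convexity of \(J_\mu\) give
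\[s_\mu(X)\geq\frac1nI^{top}_{\mu^{*n}}(X)\geq\frac1nJ_{\mu^{*n}}(\nu_n)\geq J_\mu(\bar\nu_n).\]
Since \(\|\mu*\bar\nu_n-\bar\nu_n\|\leq\frac2n\), every cluster point \(\nu\) of \((\bar\nu_n)\) is stationary, so \(J_\mu(\nu)=h_\mu(\nu)\geq s_\mu(X)\). By compactness and lower semi-continuity, \(\liminf_n J_\mu(\bar\nu_n)\geq s_\mu(X)\). This proves the convergence. Lower semi-continuity also gives \(J_\mu(\nu)\leq s_\mu(X)\) for every cluster point, which is the last claim.
\end{proof}

\section{The action of the group on itself}
\subsection{Reduction to the Furstenberg boundary}
Let \(\beta G\) be the Stone-\v Cech compactification. Measures on \(G\) are dense in \(\Prob(\beta G)\), but entropy is only lower semi-continuous, so it might drop in the limit. We rule this out by duality.

\begin{theorem}\label{thm:Furst}
If \(H(\lambda)<\infty\), then \(I_\lambda(G)=I^{top}_\lambda(\beta G)=I^{top}_\lambda(\partial_FG)\).
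\end{theorem}
\begin{proof}
By Lemma \ref{lem:compare} it is enough to show \(I_\lambda(G)\leq I^{top}_\lambda(\beta G)\). Fix \(0<\delta<1\). Let \(\mathcal C\) be the set of families \(\varphi=(\varphi_g)_{g\in\supp\lambda}\) of real functions on \(G\) such that
\[\varphi_g\geq\log\delta,\qquad\sum_g\lambda(g)e^{\varphi_g}\leq\frac2\delta .\]
Then \(\varphi_g\leq\log\frac{2}{\delta\lambda(g)}\), and \(\mathcal C\) is convex and compact for pointwise convergence. Put
\[\Phi_\varphi(x)=\sum_g\lambda(g)\varphi_g(gx)+1-\sum_g\lambda(g)e^{\varphi_g(x)},\qquad
h^\delta(\eta)=\sup_{\varphi\in\mathcal C}\sum_x\eta(x)\Phi_\varphi(x).\]
The first sum in \(\Phi_\varphi\) converges uniformly in \(\varphi\) and \(x\), because \(H(\lambda)<\infty\). So \(\Phi_\varphi(x)\) is bounded, concave and upper semi-continuous in \(\varphi\). The function \(h^\delta\) is convex and at most \(M_\delta:=H(\lambda)+\log\frac2\delta+1\).

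\smallskip\noindent
\underline{\emph{Step 1}}: \(\inf_\eta h^\delta(\eta)\leq I^{top}_\lambda(\beta G)\).\\
Apply the minimax theorem \cite{Fan} to \(\mathcal C\) and the finitely supported probability measures on \(G\). It gives \(\inf_\eta h^\delta(\eta)\leq\sup_{\varphi}\inf_x\Phi_\varphi(x)\). Fix \(\varphi\in\mathcal C\) and extend each \(\varphi_g\) continuously to \(\beta G\). For a finite set \(F\subset\supp\lambda\), the function
\[x\mapsto\sum_g\lambda(g)\varphi_g(gx)+1-\sum_{g\in F}\lambda(g)e^{\varphi_g(x)}\]
is continuous on \(\beta G\). It is at least \(\inf_G\Phi_\varphi\) on \(G\), hence everywhere. Integrate it against \(\nu\in\Prob(\beta G)\) and let \(F\) increase. By \eqref{DV} we obtain \(h_\lambda(\nu)\geq\inf_G\Phi_\varphi\).

\smallskip\noindent
\underline{\emph{Step 2}}: \(h_\lambda(\eta^\delta)\leq(1-\delta)h^\delta(\eta)+\delta M_\delta+\delta\) for every \(\eta\in\Prob(G)\).\\
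Let \(w_g=g\eta^\delta/\eta^\delta\) on the support of \(\eta^\delta\), and \(w_g=0\) elsewhere. By \eqref{Abel} we have \(\sum_g\lambda(g)w_g\leq\frac1\delta\), so \(\varphi_g=\log\max(w_g,\delta)\) defines an element of \(\mathcal C\). It satisfies
\[\int\varphi_g\,dg\eta^\delta\geq D(g\eta^\delta\|\eta^\delta),\qquad\int e^{\varphi_g}d\eta^\delta\leq1+\delta .\]
Thus \(h_\lambda(\eta^\delta)\leq h^\delta(\eta^\delta)+\delta\). Now use \eqref{Abel} and the convexity of \(h^\delta\).

\smallskip\noindent
The two steps give \(I_\lambda(G)\leq(1-\delta)I^{top}_\lambda(\beta G)+\delta M_\delta+\delta\). Let \(\delta\to0\).
\end{proof}

\subsection{The spectral radius near p=1}
\begin{theorem}\label{thm:lp}
Let \(\mu\) be generating with \(H(\mu)<\infty\). Then
\[c(G,\mu)=\lim_{n\to\infty}\frac1nI_{\mu^{*n}}(G)=s_\mu(\partial_FG)=\max_Xs_\mu(X),\]
where the maximum is over all compact \(G\)-spaces. It is also attained at \(X=\beta G\).
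\end{theorem}
\begin{proof}
By Lemma \ref{lem:compare} and Theorems \ref{thm:var} and \ref{thm:Furst}, the last three quantities equal \(s:=s_\mu(\beta G)\). It remains to compare \(s\) with \(r_p=r_p(\mu)\). We write \(\lambda=\mu^{*n}\).

\smallskip\noindent
\underline{\emph{Step 1}}: \(-q\log r_p\leq s\) for all \(1<p<\infty\).\\
For a fully supported \(\eta\in\Prob(G)\), Jensen's inequality gives
\[\|\lambda\|_{p\to p}\geq\langle\lambda*\eta^{1/p},\eta^{1/q}\rangle=\sum_g\lambda(g)\int\Big(\frac{\eta}{g\eta}\Big)^{1/q}dg\eta\geq e^{-h_\lambda(\eta)/q}.\]
So \(-q\log\|\mu^{*n}\|_{p\to p}\leq I_{\mu^{*n}}(G)\). Divide by \(n\) and let \(n\to\infty\).

\smallskip\noindent
\underline{\emph{Step 2}}: \(I_{\mu^{*n}}(G)\leq n\liminf_{p\to1^+}(-q\log r_p)\) for every \(n\).\\
Let \(\varepsilon=p-1\in(0,1)\), and let \(T\) be convolution by \(\mu\) on \(\ell^p(G)\). As \(T\) is a positive operator, \(r_p\) lies in its spectrum \cite[V.4.1]{Sch}. Thus the positive operators \((r-T)^{-1}\) are unbounded in norm as \(r\downarrow r_p\). Choose \(r\in(r_p,2)\) and \(f\geq0\) with \(\|f\|_p\leq\varepsilon^2\) such that \(\psi=(r-T)^{-1}f\) has norm \(1\).

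We have \(T\psi=r\psi-f\leq2\psi\), so \(\psi>0\) everywhere. Iterating this identity gives
\begin{equation}\label{eigen}
\lambda*\psi\leq2^n\psi,\qquad\langle\lambda*\psi,\psi^{p-1}\rangle\geq r_p^n-n2^n\varepsilon^2 .
\end{equation}
Put \(\eta=\psi^p\). For \(g\in\supp\lambda\) put \(w_g=g\psi/\psi\), so that \(g\eta=w_g^p\eta\). By \eqref{eigen}, \(\log w_g\leq L_g:=\log\frac{2^n}{\lambda(g)}\). By H\"older's inequality,
\[A_g:=\int w_g\,d\eta=\int w_g^{-\varepsilon}\,dg\eta\leq1 .\]
Write
\[\frac1pD(g\eta\|\eta)=\int\log w_g\,dg\eta=\frac{1-A_g}{\varepsilon}+R_g,\qquad
R_g=\frac1\varepsilon\int\big(w_g^{-\varepsilon}-1+\varepsilon\log w_g\big)\,dg\eta .\]
Since \(A_g\leq1\) we have \(R_g\leq L_g\). Since \(e^{-t}-1+t\leq\frac{t^2}2\max(1,e^{-t})\), we also have
\[R_g\leq\frac\varepsilon2\Big(L_g^2+\int_{w_g<1}w_g\log^2w_g\,d\eta\Big)\leq\varepsilon(L_g^2+1).\]
Now \(\sum_g\lambda(g)A_g=\langle\lambda*\psi,\psi^{p-1}\rangle\). Therefore \eqref{eigen} yields
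\[I_\lambda(G)\leq h_\lambda(\eta)\leq q(1-r_p^n)+pn2^n\varepsilon+p\sum_g\lambda(g)\min\big(L_g,\varepsilon(L_g^2+1)\big).\]
The first term is at most \(-nq\log r_p\). As \(H(\lambda)<\infty\), the other two tend to \(0\) when \(p\to1\), by dominated convergence.

\smallskip\noindent
Dividing by \(n\) in Step 2 gives \(s\leq\liminf_{p\to1^+}(-q\log r_p)\), and Step 1 finishes the proof.
\end{proof}

\subsection{Comparison with the Avez entropy}
Recall from \cite{KV} that if \(H(\mu)<\infty\), then every stationary space has entropy at most \(h(\mu)\), with equality for the Furstenberg-Poisson boundary.

\begin{corollary}\label{cor:Avez}
Let \(\mu\) be generating with \(H(\mu)<\infty\). Then \(c(G,\mu)=h(\mu)\) iff there is a compact \(G\)-space all of whose stationary measures have entropy \(h(\mu)\). This is the case when \(G\) is a non-elementary hyperbolic group, or a Zariski dense discrete subgroup of a group \(\GG\) as in the introduction. In the latter case, for every quasi-invariant measure class on \(\GG/P\),
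\[\lim_{n\to\infty}\frac1nI_{\mu^{*n}}(\GG/P)=h(\mu).\]
\end{corollary}
\begin{proof}
The equivalence is immediate from Theorem \ref{thm:lp}. The Gromov boundary, respectively \(\GG/P\), carries a unique stationary measure \cite{Ka,BQ}. With this measure it is the Furstenberg-Poisson boundary, by \cite{CFFT1}, respectively \cite{CFFT2}. For the last claim, the infimum over a measure class lies between \(I^{top}_{\mu^{*n}}(\GG/P)\) and \(I_{\mu^{*n}}(G)\) \cite[\S3.1]{SS}.
\end{proof}

Theorem E of \cite{SS} realizes the Furstenberg-Poisson boundary as the Radon-Nikodym factor of an ultralimit of \((G,\mu_a)\) as \(a\to1\), where \(\mu_a=(1-a)\sum_na^n\mu^{*n}\). When \(c(G,\mu)=h(\mu)\), the walks may start from arbitrary distributions which vary with \(a\).

\begin{corollary}
In the setting of Corollary \ref{cor:Avez} suppose \(c(G,\mu)=h(\mu)\). Let \(\eta_a\in\Prob(G)\) be arbitrary, and let \(\mathcal U\) be an ultrafilter on \((\frac12,1)\) converging to \(1\). Then \(\mathcal U\lim_{RN}(G,\mu_a*\eta_a)\) is a model of the Furstenberg-Poisson boundary.
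\end{corollary}
\begin{proof}
By \eqref{Abel}, the measures \(\nu_a=\mu_a*\eta_a\) satisfy \(\mu*\nu_a\leq2\nu_a\) and \(\|\mu*\nu_a-\nu_a\|\leq2(1-a)\). As in \cite[\S5]{SS}, their ultralimit is defined and stationary. Its entropy is \(\mathcal U\lim h_\mu(\nu_a)\), because \(D(g\nu_a\|\nu_a)\leq\log\frac2{\mu(g)}\).

The weak-\(*\) limit of \(\nu_a\) in \(\Prob(\beta G)\) is stationary as well. By lower semi-continuity, \(\mathcal U\lim h_\mu(\nu_a)\geq s_\mu(\beta G)=h(\mu)\). A stationary space of maximal entropy is a measure preserving extension of the Furstenberg-Poisson boundary \cite[Theorem 4.4]{FG}, and the latter is its own Radon-Nikodym factor.
\end{proof}

\section{Application for lattices}
\subsection{Constant drift}
Fix \(X=\GG/Q\) and \(\nu=\nu_Q\). Let \(X^-\) be the opposite flag space, with \(K\)-invariant measure \(\nu^-\). Write \(R(g,\xi)=\frac{dg\nu}{d\nu}(\xi)\), and similarly \(R^-\) on \(X^-\).

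For a point \(\xi\) of \(X\) or \(X^-\), let \(\mathfrak u_\xi\) be the Lie algebra of the unipotent radical of its stabilizer. Put \(d=\dim X\), and let \(v_\xi\in\bigwedge^d\mathfrak g\) be a unit vector spanning \(\bigwedge^d\mathfrak u_\xi\), for a fixed \(K\)-invariant Euclidean norm. The Killing form \(B\) identifies \(\mathfrak u_\xi\) with the cotangent space at \(\xi\). Hence
\begin{equation}\label{Jac}
R(g,\xi)=\|g^{-1}v_\xi\|^{-1},
\end{equation}
and likewise for \(R^-\). In particular \(\log R(g,\cdot)\) is continuous, and bounded by a constant times the displacement of the base point \(K\in\GG/K\) under \(g\).

The following lemma uses a standard device for centering the norm cocycle of a random matrix product (compare \cite{BQ}). Here the correcting function is constant, by \(K\)-invariance.

\begin{lemma}\label{lem:drift}
If \(\lambda\) has finite first moment and \(\lambda*\nu_P=\nu_P\), then \(\sum_g\lambda(g)\log R(g,\xi)\) does not depend on \(\xi\in X\).
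\end{lemma}
\begin{proof}
Extend \(B\) to \(\bigwedge^d\mathfrak g\), and put \(\Delta(\xi,\zeta)=|B(v_\xi,v_\zeta)|\) for \((\xi,\zeta)\in X\times X^-\). This function is bounded, \(K\)-invariant, and non-zero on opposite pairs. For fixed \(\xi\) and \(\zeta\), the map \(k\mapsto B(v_\xi,kv_\zeta)\) is a non-zero real analytic function on the connected group \(K\). So the logarithm of its absolute value is integrable, and
\[u=\int\log\Delta(\xi,\zeta)\,d\nu^-(\zeta)\]
is finite. It does not depend on \(\xi\), since \(K\) is transitive on \(X\).

By \eqref{Jac} and the invariance of \(B\),
\[\Delta(g^{-1}\xi,g^{-1}\zeta)=\Delta(\xi,\zeta)R(g,\xi)R^-(g,\zeta).\]
Take logarithms and integrate in \(\zeta\) against \(g\nu^-\):
\[u=\int\log\Delta(\xi,\zeta)\,dg\nu^-(\zeta)+\log R(g,\xi)+D(g\nu^-\|\nu^-).\]
Now average over \(g\sim\lambda\). The space \((X^-,\nu^-)\) is a factor of \((\GG/P,\nu_P)\), so \(\lambda*\nu^-=\nu^-\) and the integral averages to \(u\). We conclude \(\sum_g\lambda(g)\log R(g,\xi)=-h_\lambda(\nu^-)\).
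\end{proof}

\subsection{The minimizer}
We test \eqref{DV} on the cocycle of \(\nu\). This extends the inequality of \cite[\S3.2]{SS} to measures outside the class of \(\nu\).

\begin{theorem}\label{thm:lattice}
Let \(\lambda\) be a symmetric Furstenberg measure on \(\Gamma\). For every \(m\in\Prob(\GG/Q)\),
\[h_\lambda(m)\geq h_\lambda(\nu_Q)=\sum_g\lambda(g)\int\log\|gv_\xi\|\,d\nu_Q(\xi),\]
with equality only if \(m=\nu_Q\). Moreover \(I_\lambda(\Gamma)=h_\lambda(\nu_P)=h(\lambda)\).
\end{theorem}
\begin{proof}
Apply \eqref{DV} with \(\varphi=\log R(g,\cdot)\). As \(R(g,g\xi)=R(g^{-1},\xi)^{-1}\), we get
\begin{equation}\label{calib}
D(gm\|m)\geq\int\big(-\log R(g^{-1},\xi)+1-R(g,\xi)\big)\,dm(\xi),
\end{equation}
with equality iff \(gm=R(g,\cdot)m\).

By symmetry and Lemma \ref{lem:drift}, the function \(-\sum_g\lambda(g)\log R(g^{-1},\cdot)\) is constant. Integrating it against \(\nu\) shows that the constant is \(h_\lambda(\nu)\), and \eqref{Jac} gives the stated formula. The function \(\sum_g\lambda(g)R(g,\cdot)\) is lower semi-continuous and equals \(1\) \(\nu\)-a.e., so it is at most \(1\) everywhere. Averaging \eqref{calib} now gives \(h_\lambda(m)\geq h_\lambda(\nu)\).

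If equality holds, then \(gm=R(g,\cdot)m\) for all \(g\in\supp\lambda\). Hence \(\lambda*m\leq m\), so \(m\) is stationary. Since \(\Gamma\) is Zariski dense, the stationary measure on \(\GG/P\) is unique \cite{BQ}. The same is then true on \(\GG/Q\), because stationary measures lift along compact extensions. Thus \(m=\nu\).

Finally, \(\Gamma\) is discrete and \(\lambda\) has finite first moment, so \(H(\lambda)<\infty\). Also \(h_\lambda(\nu_P)=h(\lambda)\), as in Corollary \ref{cor:Avez}. By Lemma \ref{lem:compare} and Theorems \ref{thm:Furst} and \ref{thm:var},
\[h(\lambda)=I^{top}_\lambda(\GG/P)\leq I_\lambda(\Gamma)=I^{top}_\lambda(\beta\Gamma)\leq s_\lambda(\beta\Gamma)\leq h(\lambda).\qedhere\]
\end{proof}

\begin{corollary}\label{cor:gap}
Let \(\GG\) be simple of real rank at least \(2\), and let \(\lambda\) be a symmetric Furstenberg measure of full support. If \(Y\) is a compact metrizable \(\Gamma\)-space with no invariant probability measure, then
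\[\lim_{n\to\infty}\frac1nI^{top}_{\lambda^{*n}}(Y)\geq\min_{Q\neq\GG}I^{top}_\lambda(\GG/Q).\]
Equality holds for a suitable flag space.
\end{corollary}
\begin{proof}
We use the lattice version of the Nevo-Zimmer theorem \cite{NZ}, due to Boutonnet and Houdayer \cite[Theorem B]{BH}. It states that an ergodic \(\lambda\)-stationary space is either measure preserving or has a factor \((\GG/Q,\nu_Q)\) with \(Q\neq\GG\). By ergodic decomposition, \(s_\lambda(Y)\geq\min_{Q\neq\GG}h_\lambda(\nu_Q)\). Both claims now follow from Theorems \ref{thm:var} and \ref{thm:lattice}.
\end{proof}

\begin{example}\label{ex:strict}
For \(d\geq4\) there is a symmetric, finitely supported, generating measure \(\lambda\) on \(SL_d(\mathbb Z)\) with \(I^{top}_\lambda(\mathbb P^{d-1})<I_\lambda(\mathbb P^{d-1},\mathrm{Haar})\).
\end{example}
\begin{proof}
Let \(\kappa\) be uniform on a finite symmetric generating set of \(\Lambda=SL_{d-1}(\mathbb Z)\). This subgroup fixes a point \(x_0\in\mathbb P^{d-1}\). It contains transvections, so it preserves no absolutely continuous probability measure. It has property (T), and \(D\) dominates the squared Hellinger distance. Hence \(h_\kappa\geq\varepsilon_0>0\) on the Haar class.

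Let \(\mu\) be symmetric, finitely supported and generating, with \(\supp\kappa\subset\supp\mu\). Put \(m=(1-\delta)\sum_k\delta^k\mu^{*k}*\delta_{x_0}\). Then \(h_\mu(m)<\infty\), and \(m\) has mass at most \(\delta\) outside \(x_0\). So \(D(gm\|m)\leq\delta\log\frac1{\delta\mu(g)}\) for \(g\in\supp\kappa\). Choose \(\delta\) with \(h_\kappa(m)<\frac{\varepsilon_0}4\), and take \(\lambda=(1-t)\kappa+t\mu\) with \(t\) small.
\end{proof}

\section{Fixed points for non-amenable groups}
\subsection{The RN model and minimal harmonic functions}
Let \(\mu\) be finitely supported and generating, with Furstenberg-Poisson boundary \((\mathcal B,\nu)\). Let \(\mathcal H\) be the compact convex set of positive functions \(u\) on \(G\) with \(u(e)=1\) and \(u(x)=\sum_s\mu(s)u(xs)\). The group acts on it by \((g\cdot u)(x)=u(g^{-1}x)/u(g^{-1})\).

The RN model is the Gelfand dual of the algebra generated by the functions \(\frac{dx\nu}{d\nu}\). In other words, it is the support \(\mathcal S\subset\mathcal H\) of the image of \(\nu\) under \(\xi\mapsto\big(\frac{dx\nu}{d\nu}(\xi)\big)_{x\in G}\). The constant function \(1\) is a fixed point of \(\mathcal H\), and we will show that it can lie in \(\mathcal S\).

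\begin{lemma}\label{lem:Milman}
If an extreme point of \(\mathcal H\) is a pointwise limit of bounded elements of \(\mathcal H\), then it lies in \(\mathcal S\).
\end{lemma}
\begin{proof}
By the Poisson formula, each bounded element of \(\mathcal H\) is the barycenter of a probability measure on \(\mathcal S\). So the given point lies in the closed convex hull of \(\mathcal S\), and it is extreme there. By Milman's theorem \cite[\S1]{Ph} it belongs to \(\mathcal S\).
\end{proof}

\subsection{Wreath products}
Write the elements of \(\mathbb Z\wr H\) as pairs \((\omega,x)\), with \(\omega:H\to\mathbb Z\) finitely supported and \(x\in H\). Right multiplication by \(a^{\pm1}=(\pm\delta_e,e)\) changes \(\omega(x)\) by \(\pm1\).

\begin{theorem}\label{thm:fixed}
Let \(\kappa\) be a symmetric, finitely supported, generating measure on \(H\) whose random walk is transient, as it is when \(H\) is non-amenable. Let \(0<\alpha<1\) and
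\[\mu=\frac\alpha2(\delta_a+\delta_{a^{-1}})+(1-\alpha)\kappa .\]
Then \(1\in\mathcal S\). In particular the RN model of the boundary of \((\mathbb Z\wr H,\mu)\) has a fixed point.
\end{theorem}
\begin{proof}
Let \(V\subset H\) be a finite set containing \(e\), and let \(\psi(x)>0\) be the probability that the \(\kappa\)-walk from \(x\) ever visits \(V\). Then \(\psi=1\) on \(V\), and \(\psi\not\equiv1\) by transience. The function \(\sigma(x)=\psi(x)-\sum_s\kappa(s)\psi(xs)\) is non-negative and supported on \(V\).

For \(0<t\leq1\) put \(\psi_t=1-t+t\psi\), and define \(\theta_t:H\to[0,\infty)\) by
\[\alpha(\cosh\theta_t(x)-1)=(1-\alpha)\,t\,\sigma(x).\]
Then \(\theta_t\) is supported on \(V\), where \(\psi_t=1\). Hence
\[u_t(\omega,x)=\psi_t(x)\exp\Big(\sum_y\theta_t(y)\omega(y)\Big)\]
belongs to \(\mathcal H\).

Consider the Doob transform of the \(\mu\)-walk by \(u_t\). It commutes with left translations by the abelian group \(A=\bigoplus_H\mathbb Z\). Its position in \(H\) is an irreducible Markov chain, which outside \(V\) is a lazy version of the \(\psi_t\)-transform of the \(\kappa\)-walk. From \(x\) this chain reaches \(V\) with probability \(\psi(x)/\psi_t(x)\). Thus it is recurrent for \(t=1\) and transient for \(t<1\).

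\smallskip\noindent
\underline{\emph{Step 1}}: \(u_1\) is extreme.\\
If \(u\in\mathcal H\) and \(u\leq2u_1\), then \(f=u/u_1\) is a bounded harmonic function of the transformed walk. Observed at the successive visits of its position to \(e\), that walk is an irreducible random walk on \(A\). By the Choquet-Deny theorem, \(f\) is constant on \(A\times\{e\}\). By recurrence and optional stopping, \(f\) is constant. So \(u=u_1\).

\smallskip\noindent
\underline{\emph{Step 2}}: \(u_1\) is a pointwise limit of bounded elements of \(\mathcal H\).\\
As \(u_t\to u_1\) when \(t\to1\), it is enough to approximate \(u_t\) for \(t<1\). Let \(\mathbb P_z\) and \(\mathbb Q_z\) be the laws of the original and the transformed walk \((Z_n)\) from \(z\). Under \(\mathbb Q_z\) the position visits \(V\) finitely often, so \(\sup_nu_t(Z_n)<\infty\) a.s. Therefore
\[\mathbb E_z\big[u_t(Z_n);\,u_t(Z_n)>M\big]=u_t(z)\,\mathbb Q_z\big(u_t(Z_n)>M\big)\]
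tends to \(0\) as \(M\to\infty\), uniformly in \(n\). So the \(\mathbb P_z\)-martingale \(u_t(Z_n)\) is uniformly integrable. If \(W\) is its limit, the bounded harmonic functions \(z\mapsto\mathbb E_z[\min(W,M)]\) increase to \(u_t\). It remains to normalize them at the identity.

\smallskip\noindent
By Lemma \ref{lem:Milman}, \(u_1\in\mathcal S\). Now let \(V\) exhaust \(H\). Note that \(\theta_1(y)=0\) whenever \(y\cdot\supp\kappa\subset V\). So for each fixed \((\omega,x)\) we have \(u_1(\omega,x)=1\) once \(V\) is large. Since \(\mathcal S\) is closed, \(1\in\mathcal S\).
\end{proof}

\section{Final remarks}
\subsection{Tame groups}
A finitely generated group is called \emph{tame} in \cite{SS} if it has symmetric generating measures \(\eta_n\), each with an exponential moment, such that \(D(g\eta_n\|\eta_n)\to0\) for all \(g\). It was hoped that this property might separate the Liouville groups from groups such as \(\mathbb Z/2\wr\mathbb Z^3\). It does not.

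\begin{prop}\label{prop:tame}
Every finitely generated amenable group is tame.
\end{prop}
\begin{proof}
Let \(\kappa=\mu_{1/2}\) be the Abel sum of a simple random walk. It is symmetric, has an exponential moment, and satisfies \(g\kappa\leq C_g\kappa\) for some constants \(C_g\). Let \(f_n\) be uniform on the sets of a left F{\o}lner sequence, and \(\check f_n\) its reflection. The measure \(\eta_n=\kappa*f_n*\check f_n*\kappa\) has the same three properties, with the same constants \(C_g\). By dominated convergence \(\|g\kappa*f_n-f_n\|_1\to0\) for all \(g\), so \(\|g\eta_n-\eta_n\|_1\to0\). As \(g\eta_n/\eta_n\leq C_g\), this gives \(D(g\eta_n\|\eta_n)\to0\).
\end{proof}

\subsection{Questions}
Theorem \ref{D} relies on the explicit cocycle of \(\nu_Q\). For a general finitely supported measure on a lattice we know only the asymptotics in Corollary \ref{cor:Avez}.

\begin{problem}
Is there a finitely supported generating measure on a lattice in \(\GG\) for which the infimum over the Haar class of \(\GG/P\) is attained?
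\end{problem}

In view of Theorem \ref{E}, a converse to the fixed point theorem would have to involve more than one measure.

\begin{problem}
Does every non-amenable group carry a symmetric generating measure whose RN model has no fixed point?
\end{problem}

\end{document}
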